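\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}^{1}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Universal Differentiability in Laakso Space]{Directional Derivatives and Universal Differentiability in Laakso Space}
\author{Claude}
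\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for each Lipschitz function on Laakso space, existence of a directional derivative implies differentiability outside a $\sigma$-porous set. We then characterize universal differentiability sets. A Borel set contains a point of differentiability of every Lipschitz function if and only if it is not the union of a $\sigma$-porous set and a purely unrectifiable set. This happens exactly when it has positive measure for some doubling measure satisfying Rademacher's theorem. Consequently every universal differentiability set has Hausdorff dimension strictly greater than one. This bound is optimal, and it fails in Euclidean spaces.
\end{abstract}

\maketitle

\section{Introduction}

By Rademacher's theorem, a Lipschitz function on $\bbR^{n}$ can fail to be differentiable only on a Lebesgue null set. Versions of the theorem hold in Banach spaces \cite{LPT13} and in doubling metric measure spaces with a Poincar\'e inequality \cite{Che99}. In each setting one may ask for a converse: which sets consist entirely of points of non-differentiability of some Lipschitz function?

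A set is a \emph{universal differentiability set} (UDS) if every real-valued Lipschitz function is differentiable at one of its points. On the line, the UDS are the sets of positive outer measure \cite{Zah46}. For $n\geq 2$ there are null UDS in $\bbR^{n}$ \cite{Pre90}, and they can be compact and of Hausdorff or even Minkowski dimension one \cite{DM12, DM16}. Null UDS also exist in Carnot groups of step two \cite{LPS19}. These constructions refine the fact that a maximal directional derivative forces differentiability \cite{Fit84}. The Euclidean examples are not explained by any measure, since Rademacher's theorem in $\bbR^{n}$ holds only for absolutely continuous measures \cite{DR16}.

This paper concerns Laakso space $F$ \cite{Laa00}, obtained from the product of $I=[0,1]$ and a Cantor set by identifying points at triadic heights. Derivatives are taken with respect to the height $h\colon F\to I$. Capolli, Pinamonti and Speight \cite[Theorem 1.1]{CPS22} determined the set of points at which a maximal directional derivative $f_{I}$ implies differentiability for all Lipschitz $f$. They found that it is $\sigma$-porous, which obstructs the Euclidean approach to UDS. Later Eriksson-Bique, Pinamonti and Speight \cite{EPS24}, adapting an idea of Schioppa \cite{Sch15}, found mutually singular doubling measures on $F$ which satisfy Rademacher's theorem. This gave UDS of measure zero. To our knowledge these are the strongest earlier results on the problem in $F$.

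Our first theorem shows that once the function is fixed, the implication studied in \cite{CPS22} \emph{fails} only on a $\sigma$-porous set. Maximality is not needed, and the vertical line can be replaced by any curve parameterized by height. We call such curves monotone.

\begin{theorem}\label{thmdir}
Let $f$ be a Lipschitz map from $F$ to a Banach space. There is a $\sigma$-porous set $P\subset F$ with the following property. If $x\notin P$ and $f\circ\gamma$ is differentiable at $h(x)$ for some monotone curve $\gamma$ through $x$, then $f$ is differentiable at $x$.

In particular, the set where $f_{I}$ exists but $f$ is not differentiable is $\sigma$-porous.
\end{theorem}

This is an analogue of a theorem of Preiss and Zaj\'{\i}\v{c}ek \cite{PZ01} in linear spaces, and a pointwise counterpart of Bate's criterion for Lipschitz differentiability spaces \cite{Bat15}. It leaves two possible obstructions to differentiability. Our main theorem says that both always occur, and so answers the converse question in $F$. Call a finite Borel measure on $F$ a \emph{differentiability measure} if every Lipschitz $f\colon F\to\bbR$ is differentiable almost everywhere with respect to it.

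\begin{theorem}\label{thmmain}
For an analytic (in particular, a Borel) set $E\subset F$, the following are equivalent.
\begin{enumerate}
\item Some Lipschitz function $f\colon F\to\bbR$ is differentiable at no point of $E$.
\item $E$ is the union of a $\sigma$-porous set and a purely unrectifiable set.
\item $\mu(E)=0$ for every doubling differentiability measure $\mu$ on $F$.
\end{enumerate}
\end{theorem}

Sets of non-differentiability are Borel. Hence an arbitrary set fails to be a UDS exactly when it lies in a Borel set satisfying (2). Condition (3) says that doubling measures, which supplied the examples in \cite{EPS24}, account for every Borel UDS. The theorem also determines how small a UDS can be.

\begin{theorem}\label{thmdim}
Every UDS in $F$ has Hausdorff dimension strictly greater than one. For each $s>1$ there is a compact UDS of upper Minkowski dimension less than $s$.
\end{theorem}

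The second sentence follows readily from \cite{EPS24}. The first shows that the results of \cite{DM12, DM16} have no analogue in $F$, whatever the method. The next corollary also has no Euclidean analogue, since every null set in the plane consists of points of non-differentiability of a Lipschitz map into $\bbR^{2}$ \cite{ACP10}.

\begin{corollary}\label{corstable}
Given countably many Lipschitz maps from $F$ to Banach spaces with the Radon--Nikodym property, every UDS contains a point where all are differentiable. A countable union of sets which are not UDS is not a UDS. Every analytic UDS contains a compact UDS.
\end{corollary}

In Theorem \ref{thmmain}(1) the function may also fail to be differentiable at points outside $E$. We do not determine which sets are exactly sets of non-differentiability.

The paper is arranged as follows. Section \ref{secprelim} fixes notation and Section \ref{secdir} proves Theorem \ref{thmdir}. Section \ref{secbal} introduces balanced measures. In Section \ref{seccover} we cover their common null sets by uniformly small open sets, and in Section \ref{secdecomp} we use duality to decompose these null sets. Section \ref{secconstr} constructs non-differentiable functions, and Section \ref{secconcl} completes the proofs.

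\section{Preliminaries}\label{secprelim}

\subsection{Laakso Space}

We identify the middle third Cantor set with $K=\{0,1\}^{\bbN}$. For $n\geq 1$ let
\[J_{n}=\{j/3^{n}: 0<j<3^{n},\ 3\nmid j\}\]
be the set of heights of \emph{order} $n$. Laakso space $F$ is the quotient of $I\times K$ in which $(t,z)$ and $(t,z')$ are identified when $t\in J_{n}$ and $z,z'$ differ only in the $n$th digit. We write $[t,z]$ for the class of $(t,z)$ and put $h[t,z]=t$. With its path metric $d$, the space $F$ is compact. The metric is described by \cite[Propositions 1.1 and 1.2]{Laa00}, as follows.

\begin{proposition}\label{propmetric}
Let $x=[s,z]$ and $y=[t,w]$. Then $d(x,y)$ is the minimum of $2(b-a)-|s-t|$ over intervals $[a,b]\subset I$ which contain $s,t$ and meet $J_{n}$ whenever $z_{n}\neq w_{n}$. There is a geodesic from $x$ to $y$ made of at most three arcs, along each of which $h$ is monotone with unit speed.
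\end{proposition}

It follows that the $n$th digit is well defined and locally constant on $\{h\notin J_{n}\}$. Hence, if the heights along a path from $x$ to $y$ fill the interval $[a,b]$, then
\begin{equation}\label{range}
d(x,y)\leq 2(b-a)-|h(x)-h(y)|.
\end{equation}
Let $F_{0}$ be the set of points whose height is not of the form $j/3^{n}$.

\subsection{Cells and Monotone Curves}

A \emph{cell of level} $n\geq 0$ is a set
\[Q=\{[t,z]: t\in I_{Q},\ (z_{1},\ldots,z_{n})=a\},\]
where $I_{Q}=[j/3^{n},(j+1)/3^{n}]\subset I$ and $a\in\{0,1\}^{n}$. We put $|Q|=3^{-n}$. The points of $Q$ whose height is an endpoint of $I_{Q}$ form its top and bottom \emph{faces}. A cell has six children, two over each third of $I_{Q}$. Each $x\in F_{0}$ lies in a unique cell $Q_{n}(x)$ of level $n$. Two cells are either nested or disjoint within $F_{0}$.

The interval $I_{Q}$ meets $J_{m}$ for all $m>n$, and its interior misses $J_{m}$ for $m\leq n$. Hence $\operatorname{diam}Q\leq 2|Q|$, and points in opposite faces are at distance $|Q|$. Also $B(x,r)\subset Q$ whenever $x\in Q$ and $(h(x)-r,h(x)+r)\subset I_{Q}$.

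Suppose the top height of $Q$ has order $m$, so $m\leq n$. The \emph{flip} $Q^{+}$ is the cell obtained from $Q$ by changing the $m$th digit of $a$. If the top height is $1$, let $Q^{+}=Q$. Define $Q^{-}$ in the same way using the bottom height, and let $Q^{0}=Q$. We will use the following facts.
\begin{itemize}
\item $(Q^{\pm})^{\pm}=Q$.
\item If $n\geq 1$, the cell obtained by changing the last digit of $a$ is $Q^{+}$ or $Q^{-}$.
\item If the top height is less than $1$, the level $n$ cells meeting the top face of $Q$ are $Q,Q^{+}$ and two cells $R,R^{-}$ \emph{directly above} $Q$. All four have this face in common. The symmetric statement holds for the bottom face.
\end{itemize}

\begin{definition}
A \emph{monotone curve} is a continuous map $\gamma\colon I\to F$ with $h(\gamma(t))=t$ for all $t$. The set of monotone curves is denoted by $\Gamma$.
\end{definition}

For each $n$ and each component $C$ of $I\setminus J_{n}$, the $n$th digit of $\gamma\in\Gamma$ is constant on $C$. We call this value the \emph{bit} $(n,C)$ of $\gamma$, and $n$ its order. By Proposition \ref{propmetric}, every choice of bits defines a monotone curve, and every monotone curve is an isometric embedding. So $\Gamma$ is a product of two-point spaces, and the product topology is that of uniform convergence. We say $\gamma$ \emph{crosses} $Q$ if $\gamma(I_{Q})\subset Q$. It crosses exactly one cell over each triadic interval. For cells of level $n$ this depends only on the bits of order at most $n$.

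\begin{lemma}\label{once}
Let $\beta$ be a path in $F$. The points $\beta(s)$ for which $h\circ\beta$ takes the value $h(\beta(s))$ only once all lie on a single monotone curve.
\end{lemma}

\begin{proof}
Let $t<t'$ be heights attained only once. Between the corresponding times, $h\circ\beta$ stays in $[t,t']$. So if $t,t'$ lie in the same component $C$ of $I\setminus J_{n}$, the two points have the same $n$th digit. Take this digit as the bit $(n,C)$, and choose any bits left undetermined arbitrarily.
\end{proof}

\subsection{Differentiability of Functions on Laakso Space}

For a map $f$ from $F$ to a Banach space $Y$, let
\[\Lip(f,x)=\limsup_{y\to x}\frac{\|f(y)-f(x)\|}{d(x,y)},\qquad \osc(f,x)=\inf_{v\in Y}\Lip(f-hv,x).\]
As in \cite{CPS22}, $f$ is \emph{differentiable} at $x$ if $\Lip(f-hv,x)=0$ for some $v\in Y$. The directional derivative $f_{I}(x)$ is the derivative along the vertical line $t\mapsto[t,z]$ through $x$. If there are two such lines, both derivatives must exist and agree.

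Since $\Lip(hv,x)=\|v\|$ and $Y$ is complete, $f$ is differentiable at $x$ if and only if $\osc(f,x)=0$. For Lipschitz $f$ we may assume $Y$ is separable, so the set of non-differentiability is Borel. Notice $\osc(\cdot,x)$ is a seminorm bounded by the Lipschitz constant. Since $F$ is geodesic, a map with $\Lip(f,x)\leq L$ for all $x$ is $L$-Lipschitz.

\subsection{Porous and Purely Unrectifiable Sets}

A set $P\subset F$ is \emph{porous}, with constant $0<\rho<1$, if each $x\in P$ is a limit of points $y\neq x$ with $B(y,\rho d(x,y))\cap P=\varnothing$. A countable union of porous sets is \emph{$\sigma$-porous}. For example, each level set of $h$ is porous, so $F\setminus F_{0}$ is $\sigma$-porous.

A set $A$ is \emph{non-porous at} $x$ if $\sup_{y\in B(x,r)}\dist(y,A)=o(r)$ as $r\to 0$. The points of $A$ where this fails form a $\sigma$-porous set.

A set $N$ is \emph{purely unrectifiable} if it meets the image of every Lipschitz curve in an $\mathcal{H}^{1}$ null set.

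\begin{lemma}\label{purely}
A set $N$ is purely unrectifiable if and only if $\cL(\gamma^{-1}(N))=0$ for every $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, let $\beta$ be a Lipschitz curve and $u=h\circ\beta$. If $u'(s)=0$ then $d(\beta(s'),\beta(s))=o(|s'-s|)$ by \eqref{range}. So $\beta$ maps the set where $u'$ vanishes or does not exist to an $\mathcal{H}^{1}$ null set. If $u'(s)\neq 0$, then $u$ takes the value $u(s)$ only once on some rational interval containing $s$. By Lemma \ref{once}, countably many monotone curves cover all such points $\beta(s)$.
\end{proof}

The \emph{width} of an open set $G$ is $w(G)=\sup_{\gamma\in\Gamma}\cL(\gamma^{-1}(G))$. A set has \emph{zero width} if it lies in open sets of arbitrarily small width. This is the version in $F$ of the width used in \cite{ACP10}.

\section{Directional Derivatives and Differentiability}\label{secdir}

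In this section we prove Theorem \ref{thmdir}. The main point is that control along one curve in a cell gives control along all curves, up to an error which contracts from one level to the next.

\begin{proposition}\label{propcontract}
Let $g\colon F\to Y$ be $L$-Lipschitz and $\varepsilon,\delta>0$. Let $A$ be the set of $p\in F$ lying on some $\gamma\in\Gamma$ with
\[\|g(\gamma(t))-g(p)\|\leq\varepsilon|t-h(p)|\qquad\mbox{whenever }|t-h(p)|\leq\delta.\]
If $A$ is non-porous at $x$, then $\Lip(g,x)\leq\varepsilon$.
\end{proposition}

\begin{proof}
For a cell $Q$, let $\sigma(Q)$ be the supremum of $\|g(y)-g(y')\|/|Q|$ over $y$ in its top face and $y'$ in its bottom face. Then $\sigma(Q)\leq L$. Call $Q$ \emph{good} if $|Q|\leq\delta$ and $Q$ contains a point $p\in A$ with height in the open middle third $(c_{1},c_{2})$ of $I_{Q}$.

Suppose $Q$ is good of level $n$, and let $\gamma$ be the curve associated with $p$. Then $\|g(\gamma(c_{2}))-g(\gamma(c_{1}))\|\leq\varepsilon|Q|/3$. Since $c_{1}\in J_{n+1}$, the point $\gamma(c_{1})$ is in the top face of \emph{both} lower children of $Q$. Likewise $\gamma(c_{2})$ is in the bottom face of both upper children. Passing from $y'$ to $y$ through these two points gives
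\[\sigma(Q)\leq\frac{\varepsilon}{3}+\frac{2}{3}\max\{\sigma(R): R\mbox{ is a child of }Q\}.\]
Hence $\sigma(Q)\leq\varepsilon+(2/3)^{m}L$ if $Q$ and its descendants for $m$ generations are good.

Fix $m\geq 1$. Let $r=d(x,y)>0$ be small and choose $n$ with $3^{-n}\leq r/m<3^{1-n}$. Consider the level $n$ cells meeting $\overline{B}(x,r)$ and their descendants for $m$ generations. Each such cell $R$ lies in $\overline{B}(x,3r)$, and its middle third contains an open ball of radius $|R|/6$. This radius is at least a constant, depending on $m$, times $r$. By non-porosity, all these cells are good if $r$ is small enough.

The geodesic from Proposition \ref{propmetric} consists of full crossings of level $n$ cells and at most six further arcs of length at most $3^{-n}$. Therefore
\[\|g(y)-g(x)\|\leq(\varepsilon+(2/3)^{m}L+6L/m)\,r.\]
Let $y\to x$ and then $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdir}]
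Assume $Y$ is separable. For $v$ in a countable dense subset of $Y$ and rational $\varepsilon,\delta>0$, let $A(v,\varepsilon,\delta)$ be the set from Proposition \ref{propcontract} for $g=f-hv$. Let $P$ consist of the points which belong to one of these sets without that set being non-porous there. Then $P$ is $\sigma$-porous.

Suppose $x\notin P$ and $(f\circ\gamma)'(h(x))=u$ for a monotone curve $\gamma$ through $x$. Given rational $\varepsilon>0$, choose $v$ with $\|v-u\|<\varepsilon/2$. Then $x\in A(v,\varepsilon,\delta)$ for some $\delta$, so $\Lip(f-hu,x)\leq 3\varepsilon/2$. Hence $f$ is differentiable at $x$.
\end{proof}

If $Y$ has the Radon--Nikodym property, then each $f\circ\gamma$ is differentiable almost everywhere. With Lemma \ref{purely}, this gives the following.

\begin{corollary}\label{cornecessary}
Let $f$ be a Lipschitz map from $F$ to a space with the Radon--Nikodym property. Its set of non-differentiability is the union of a $\sigma$-porous set and a purely unrectifiable set.
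\end{corollary}

\section{Balanced Measures}\label{secbal}

For a Borel probability measure $\pi$ on $\Gamma$, define a probability measure on $F$ by
\[\mu_{\pi}(A)=\int_{\Gamma}\cL(\gamma^{-1}(A))\dd\pi(\gamma).\]
It is concentrated on $F_{0}$, and $\mu_{\pi}(Q)=|Q|\,\pi\{\gamma:\gamma\mbox{ crosses }Q\}$ for each cell $Q$.

\begin{definition}
Let $\cA_{0}$ be the set of pairs $(\nu,\pi)$ where $\pi$ is as above and $\nu$ is a Borel measure on $F$ with $\nu\leq\mu_{\pi}$. Let $\cA_{1}$ be the set of pairs in $\cA_{0}$ satisfying
\begin{equation}\label{balance}
\nu(Q)\leq\mu_{\pi}(Q^{+})\quad\mbox{and}\quad\nu(Q)\leq\mu_{\pi}(Q^{-})\qquad\mbox{for every cell }Q.
\end{equation}
We call $\nu$ \emph{balanced} if $(\nu,\pi)\in\cA_{1}$ for some $\pi$.
\end{definition}

\subsection{Null Sets of Balanced Measures}

\begin{lemma}\label{nonporous}
Let $(\nu,\pi)\in\cA_{1}$ and let $A\subset F$ be closed. Then $A$ is non-porous at $\nu$-almost every $x\in A$.
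\end{lemma}

\begin{proof}
Each step below is proved for all closed sets $A$.

\emph{Step 1: for $\nu$-almost every $x\in A$, both cells $Q_{n}(x)^{\pm}$ meet $A$ for all large $n$.} Let $\mathcal{W}$ be the family of maximal cells disjoint from $A$. By \eqref{balance},
\[\sum_{H\in\mathcal{W}}\nu(H^{+})\leq\sum_{H\in\mathcal{W}}\mu_{\pi}(H)\leq 1.\]
So almost every $x$ lies in only finitely many of the cells $H^{+}$.

Suppose $x\in A\cap F_{0}$ and $Q_{n}(x)^{+}$ misses $A$, so it descends from some $H\in\mathcal{W}$. The cell $Q_{n}(x)$ does not descend from $H$. Hence the order of the top height of $Q_{n}(x)$ is at most the level of $H$. This height is then also the top height of $H$, and $x\in H^{+}$. Moreover $0<\dist(x,H)\leq 2\cdot 3^{-n}$, so each $H$ arises for only finitely many $n$. This proves the statement for $Q_{n}(x)^{+}$, and the other case is symmetric.

\emph{Step 2: for $\nu$-almost every $x\in A$ and all large $n$, the set $A$ meets a cell directly above $Q_{n}(x)$ and a cell directly below it.} This holds at $\gamma(t)\in F_{0}$ whenever $t$ is a density point of $\gamma^{-1}(A)$. So the exceptional set, which is Borel, is $\mu_{\pi}$ null.

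\emph{Step 3.} Say two cells of level $n$ are \emph{$j$-close} if one is reached from the other in at most $j$ steps between intersecting level $n$ cells. We show that, for $\nu$-almost every $x\in A$ and all large $n$, every cell $j$-close to $Q_{n}(x)$ meets $A$.

For $j=1$, choose a compact $A'\subset A\cap F_{0}$, with $\nu(A\setminus A')$ as small as we like, on which Step 1 holds uniformly. For large $n$, the flips of any level $n$ cell meeting $A'$ then meet $A$. Every cell meeting $Q_{n}(x)$ is equal to, or a flip of, either $Q_{n}(x)$ or a cell given by Step 2 for $A'$. This proves the case $j=1$. To pass from $j$ to $j+1$, choose $A'$ on which case $j$ holds uniformly and apply case $1$ to $A'$.

Finally, let $y\in B(x,r)$ and $3^{-n}\leq r/m<3^{1-n}$. Following a geodesic shows that $y$ lies in a cell $(3m+6)$-close to $Q_{n}(x)$. So $\dist(y,A)\leq 2r/m$ once $r$ is small, and $m$ is arbitrary.
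\end{proof}

\begin{proposition}\label{propnull}
Let $\nu$ be balanced. If an analytic set $E$ is the union of a $\sigma$-porous set and a purely unrectifiable set, then $\nu(E)=0$. In particular, $\nu$ is a differentiability measure.
\end{proposition}

\begin{proof}
The closure of a porous set $P$ is non-porous at no point of $P$. So by Lemma \ref{nonporous}, the $\sigma$-porous part of $E$ lies in a Borel null set $Z$. Compact subsets of $E\setminus Z$ are purely unrectifiable, hence $\mu_{\pi}$ null. Since $E$ is measurable, $\nu(E)=0$. The last statement follows from Corollary \ref{cornecessary}.
\end{proof}

\subsection{From Balanced to Doubling Measures}

\begin{proposition}\label{propdoubling}
Let $E$ be analytic with $\nu(E)>0$ for some balanced $\nu$. Then there is a doubling differentiability measure $\mu'$ with $\mu'(E)>0$. Moreover, there are $s>1$ and $C$ such that $\mu'(B(x,r))\leq Cr^{s}$ for all $x$ and $r$.
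\end{proposition}

\begin{proof}
Let $(\nu,\pi)\in\cA_{1}$. Halve $\nu$ and average $\pi$ with the law of independent fair bits. We may then assume that $\mu:=\mu_{\pi}$ is positive on every cell.

By martingale convergence, $\inf_{n}\nu(Q_{n}(x))/\mu(Q_{n}(x))>0$ for $\nu$-almost every $x$. Choose $0<\theta<1$ and a compact $A\subset E\cap F_{0}$ with $\nu(A)>0$ on which this infimum is at least $\theta$. By \eqref{balance}, every cell $R$ meeting $A$ satisfies
\begin{equation}\label{ratio}
\mu(R^{\pm})\geq\theta\mu(R).
\end{equation}
By Lemma \ref{nonporous}, there are $n_{0}$ and a compact $A'\subset A$ with $\nu(A')>0$ such that, for $x\in A'$ and $n\geq n_{0}$, every level $n+1$ cell contained in $\overline{B}(x,3^{1-n})$ meets $A$. Decreasing $\theta$, we may assume that \eqref{ratio} also holds for all cells of level at most $n_{0}$.

We define positive numbers $m(Q)$ by induction on the level, starting from $m(F)=1$. They will have three properties.
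\begin{enumerate}
\item[(a)] The two children of $Q$ over any third of $I_{Q}$ have total mass $m(Q)/3$.
\item[(b)] At a face with height in $(0,1)$, the two cells above and the two cells below have the same total mass.
\item[(c)] $m(Q^{\pm})\geq\theta m(Q)$.
\end{enumerate}
Notice $\mu$ satisfies (a) and (b). Partition the level $n+1$ cells into \emph{blocks}. The two middle children of a level $n$ cell form a block. For each level $n$ face, the level $n+1$ cells having a face inside it form a block. Suppose $m=\mu$ on the parents of all members of a block, and all members satisfy \eqref{ratio}. Then put $m=\mu$ on that block. Otherwise give each member one sixth of the mass $m$ of its parent.

Property (a) holds in both cases, and it implies (b) at heights in $J_{n+1}$. Every other instance of (b), and every instance of (c), involves a single block. It is inherited from $\mu$ in the first case. In the second case it is inherited from the parents, or compares equal masses.

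By (a) and (b), the numbers $3^{n}m(Q)$ form a unit flow in the finite graph whose edges are the level $n$ cells. Decompose it into paths from height $0$ to height $1$, represent these by monotone curves, and take a weak limit as $n\to\infty$. This gives $\pi'$ such that $\mu':=\mu_{\pi'}$ equals $m$ on all cells.

By (c), $(\theta\mu',\pi')\in\cA_{1}$, so $\mu'$ is a differentiability measure. By (a)--(c), intersecting cells of the same level have comparable measures, and so do a cell and its children. Hence $\mu'$ is doubling. Properties (a) and (c) also give $m(Q)\leq(3+3\theta)^{-n}$ at level $n$. This is the required growth bound, with $s=1+\log_{3}(1+\theta)$.

It remains to show $\mu'(A')>0$. Fix $x\in A'$. We claim $m=\mu$ on every level $n$ cell meeting $\overline{B}(x,3^{-n})$. This is clear for $n=0$. Suppose it holds for $n$, and let $R$ be a level $n+1$ cell meeting $\overline{B}(x,3^{-n-1})$. The parent of any member of its block intersects $R$. That parent therefore meets $\overline{B}(x,3^{-n})$ and lies in $\overline{B}(x,3^{1-n})$. So the first case of the construction applies to this block, which proves the claim. Thus $\mu'$ and $\mu$ agree on all cells meeting the compact set $A'\subset F_{0}$, and $\mu'(A')=\mu(A')>0$.
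\end{proof}

\section{Uniform Covering of Null Sets}\label{seccover}

Our aim in this section is the following statement.

\begin{proposition}\label{propcover}
Let $\cA$ be $\cA_{0}$ or $\cA_{1}$. Suppose $E\subset F$ is analytic and $\nu(E)=0$ for all $(\nu,\pi)\in\cA$. Then for each $\varepsilon>0$ there is an open $G\supset E$ with $\nu(G)\leq\varepsilon$ for all $(\nu,\pi)\in\cA$.
\end{proposition}

Taking $\cA=\cA_{0}$, and then a Dirac mass for $\pi$, gives a corollary.

\begin{corollary}\label{corwidth}
Every analytic purely unrectifiable subset of $F$ has zero width.
\end{corollary}

A Euclidean statement of this kind for Borel sets was announced by M\'ath\'e; see the discussion in \cite{MP19}. We do not use it.

\subsection{Measures on Trees}

Consider a finitely branching rooted tree without leaves. Let $\Omega$ be its compact space of branches, and $[\tau]$ the set of branches through a node $\tau$. Suppose each node has a mass $m(\tau)\geq 0$. Suppose also that its children are partitioned into groups, each of total mass $m(\tau)$.

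A \emph{strategy} $\sigma$ chooses one group at every node. It defines a measure $P_{\sigma}^{\tau}$ on $[\tau]$ of total mass $m(\tau)$. For a descendant $\tau'$, this measure gives $[\tau']$ the mass $m(\tau')$ if $\tau'$ is reached from $\tau$ through chosen groups, and zero otherwise. We omit $\tau$ when it is the root.

The next lemma is of a type known in game-theoretic probability. The method, which combines a zero-one law with Choquet's theorem, appears in Vovk \cite{Vov09}.

\begin{lemma}\label{tree}
Suppose $B\subset\Omega$ is analytic and $P_{\sigma}(B)=0$ for all $\sigma$. Then for each $\varepsilon>0$ there is an open $U\supset B$ with $P_{\sigma}(U)\leq\varepsilon$ for all $\sigma$.
\end{lemma}

\begin{proof}
For $Z\subset\Omega$ let $c_{\tau}(Z)=\inf_{U}\sup_{\sigma}P_{\sigma}^{\tau}(U)$, where $U$ ranges over open supersets of $Z$. Write $c$ for $c_{\tau}$ at the root. It is monotone and countably subadditive. Open sets and strategies can be chosen independently below different children. Hence $v(\tau)=c_{\tau}(Z)$ satisfies
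\begin{equation}\label{recursion}
v(\tau)=\max_{\mathcal{G}}\sum_{\tau'\in\mathcal{G}}v(\tau'),
\end{equation}
where $\mathcal{G}$ ranges over the groups at $\tau$.

Suppose $\lambda<1$ and $c_{\tau}(Z)\leq\lambda m(\tau)$ for every $\tau$. We claim $c(Z)=0$. Fix $\lambda<\lambda'<1$. Write an open $W\supset Z$ as a disjoint union of sets $[\tau_{i}]$. Choose open sets $W_{i}$ with $Z\cap[\tau_{i}]\subset W_{i}\subset[\tau_{i}]$ and $P_{\sigma}^{\tau_{i}}(W_{i})\leq\lambda'm(\tau_{i})$ for all $\sigma$. Then $P_{\sigma}(\bigcup_{i}W_{i})\leq\lambda'P_{\sigma}(W)$. So $c(Z)\leq\lambda'c(Z)$, which proves the claim.

Next let $Z_{j}$ be an increasing sequence of sets and $v(\tau)=\lim_{j}c_{\tau}(Z_{j})$. Since the tree is finitely branching, $v$ satisfies \eqref{recursion}. Fix $0<\lambda<1$ and let $U$ be the union of the sets $[\tau]$ with $v(\tau)>\lambda m(\tau)$. By \eqref{recursion}, the sum of $v$ over pairwise incomparable nodes reached by one strategy is at most $v(\mathrm{root})$. Hence $c(U)\leq v(\mathrm{root})/\lambda$. The claim applies to each $Z_{j}\setminus U$, so $c(\bigcup_{j}Z_{j})\leq v(\mathrm{root})/\lambda$. Letting $\lambda\to 1$ shows that $c$ is continuous along increasing sequences.

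Thus $c$ is finite, monotone, outer regular and continuous from below. Choquet's theorem \cite[Theorem 30.13]{Kec95} states that, for such $c$ and analytic $B$, the value $c(B)$ is the supremum of $c(Z)$ over compact $Z\subset B$. Given such $Z$, choose clopen sets $U_{j}$ decreasing to $Z$. The continuous functions $\sigma\mapsto P_{\sigma}(U_{j})$ on the compact space of strategies decrease to zero. They do so uniformly by Dini's theorem. Hence $c(Z)=0$, and so $c(B)=0$.
\end{proof}

\subsection{Proof of Proposition \ref{propcover}}

The family $\cA$ has no tree structure, because its constraints link cells across faces. We obtain one by discarding a small set of heights. Choose $\ell_{0}\geq 1$ with $3^{1-\ell_{0}}\leq\varepsilon/2$ and let $\ell_{k}=\ell_{0}+2k$. Define
\[T=\{t\in I:\dist(t,3^{-k}\bbZ)\geq 3^{-\ell_{k}}\mbox{ for all }k\geq 0\},\qquad X=h^{-1}(T).\]
Then $\cL(I\setminus T)\leq\varepsilon/2$. The set $X\subset F_{0}$ is compact, and the cells of each level induce a clopen partition of $X$.

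Let $\cA_{X}$ be the set of pairs in $\cA$ with $\nu$ concentrated on $X$. It is convex and weakly compact. For $\alpha=(\nu,\pi)\in\cA_{X}$, let $D_{k}(\alpha)$ list the numbers $\nu(R)$ for cells $R$ of level at most $\ell_{k}$, together with the joint law under $\pi$ of the bits of order at most $\ell_{k}$. The map $D_{k}$ is continuous and affine, with values in a finite dimensional space. If $s=D_{k}(\alpha)$, we write $s(R)$ for $\nu(R)$.

\begin{claim}\label{glue}
Suppose that for each level $k$ cell $Q$ we are given $(\nu_{Q},\pi_{Q})\in\cA_{X}$, all with the same value $s$ of $D_{k}$. Then there is $(\nu,\pi)\in\cA_{X}$ with $D_{k}(\nu,\pi)=s$ and $\nu|_{Q}=\nu_{Q}|_{Q}$ for each $Q$.
\end{claim}

\begin{proof}
Let $\nu=\sum_{Q}\nu_{Q}|_{Q}$. We define $\pi$ as the law of a random curve. First sample the bits of order at most $\ell_{k}$ according to $s$. They determine which level $k$ cells are crossed. For each crossed cell $Q$, sample a curve from $\pi_{Q}$ conditioned on these bits. Copy its bits $(n,C)$ with $n>\ell_{k}$ and $C$ in the interior of $I_{Q}$. Set all remaining bits to zero.

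The remaining bits affect only heights within $3^{-\ell_{k}-1}$ of $3^{-k}\bbZ$. On the rest of $Q$ we have $\mu_{\pi}=\mu_{\pi_{Q}}$. Hence $\nu\leq\mu_{\pi}$, and clearly $D_{k}(\nu,\pi)=s$.

If $\cA=\cA_{1}$, we must check \eqref{balance}. For cells of level at most $\ell_{k}$ it depends only on $s$. Let $R\subset Q$ have higher level and $\nu(R)>0$. Then $I_{R}$ meets $T$, so it is at distance at least $2\cdot 3^{-\ell_{k}-1}$ from $3^{-k}\bbZ$. Its endpoints have order greater than $k$, so $R^{\pm}\subset Q$. Therefore $\nu(R)=\nu_{Q}(R)\leq\mu_{\pi_{Q}}(R^{\pm})=\mu_{\pi}(R^{\pm})$.
\end{proof}

We next reduce to finitely many values of each $D_{k}$. Fix $\theta_{k}\in(0,1)$ with $\prod_{k\geq 0}(1-\theta_{k})\geq 1/2$. Let $D_{-1}$ be a constant map with value $s_{-1}$. For $k\geq 0$ and a value $s$ of $D_{k-1}$, the set
\[\Sigma(s)=\{D_{k}(\alpha):\alpha\in\cA_{X},\ D_{k-1}(\alpha)=s\}\]
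is compact and convex. The sets $(1-\theta_{k})s'+\theta_{k}\Sigma(s)$, for $s'\in\Sigma(s)$, contain balls of a fixed radius in its affine hull. So some finite set $\Sigma_{0}(s)\subset\Sigma(s)$ meets all of them.

\begin{claim}\label{dominate}
For each $(\nu,\pi)\in\cA_{X}$ there is $\widetilde{\alpha}=(\widetilde{\nu},\widetilde{\pi})\in\cA_{X}$ with $\widetilde{\nu}\geq\nu/2$ and $D_{k}(\widetilde{\alpha})\in\Sigma_{0}(D_{k-1}(\widetilde{\alpha}))$ for all $k\geq 0$.
\end{claim}

\begin{proof}
Let $\alpha_{-1}=(\nu,\pi)$. By the choice of $\Sigma_{0}$, we can successively find $\beta_{k}\in\cA_{X}$ with $D_{k-1}(\beta_{k})=D_{k-1}(\alpha_{k-1})$ such that $\alpha_{k}=(1-\theta_{k})\alpha_{k-1}+\theta_{k}\beta_{k}$ satisfies $D_{k}(\alpha_{k})\in\Sigma_{0}(D_{k-1}(\alpha_{k-1}))$. Take a limit point of $(\alpha_{k})$.
\end{proof}

Consider the finitely many trees whose nodes at depth $k$ are the tuples $(Q;s_{0},\ldots,s_{k})$. Here $Q$ is a level $k$ cell meeting $X$, and $s_{j}\in\Sigma_{0}(s_{j-1})$ for $0\leq j\leq k$. The mass of this node is $s_{k}(Q)$. Its children are obtained by passing to a child of $Q$ which meets $X$ and appending $s_{k+1}$. They are grouped according to $s_{k+1}$. Let $\Omega$ be the disjoint union of the spaces of branches. Let $p\colon\Omega\to X$ send a branch to the point common to its cells. The map $p$ is continuous.

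\begin{claim}\label{realize}
For each strategy $\sigma$ on one of these trees, $(p_{*}P_{\sigma},\pi)\in\cA_{X}$ for some $\pi$.
\end{claim}

\begin{proof}
Fix $n$. We show that each node $\tau=(Q;s_{0},\ldots,s_{k})$ with $k\leq n$ admits $(\nu,\pi)\in\cA_{X}$ such that $D_{k}(\nu,\pi)=s_{k}$ and $\nu$ agrees with $p_{*}P_{\sigma}^{\tau}$ on the level $n$ cells inside $Q$. We use downward induction on $k$.

For $k=n$, any pair with $D_{k}=s_{k}$ works. For $k<n$, let $s_{k+1}$ be chosen by $\sigma$ at $\tau$. Assign to each child of $Q$ meeting $X$ the pair given by induction. Assign to every other level $k+1$ cell any pair with $D_{k+1}=s_{k+1}$. Claim \ref{glue} gives the required pair. Finally take $\tau$ to be the root, let $n\to\infty$ and use compactness.
\end{proof}

By Claim \ref{realize}, the analytic set $p^{-1}(E)$ is null for every strategy. Lemma \ref{tree} gives an open $U\supset p^{-1}(E)$ with $P_{\sigma}(U)\leq\varepsilon/4$ for all strategies on all the trees. Then $G=F\setminus p(\Omega\setminus U)$ is open, contains $E$, and satisfies $p^{-1}(G)\subset U$.

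Let $(\nu,\pi)\in\cA$ and apply Claim \ref{dominate} to $(\nu|_{X},\pi)$. A strategy $\sigma$ following the sequence $D_{k}(\widetilde{\alpha})$ has $p_{*}P_{\sigma}=\widetilde{\nu}$. Therefore
\[\nu(G)\leq 2P_{\sigma}(U)+\cL(I\setminus T)\leq\varepsilon.\]
This proves Proposition \ref{propcover}.\qed

\section{Decomposition of Null Sets}\label{secdecomp}

We now show that a set which is null for all balanced measures splits as in Theorem \ref{thmmain}(2). Duality first gives a system of weights on cells. We then convert these weights into holes.

\subsection{Weights}

A \emph{system of weights} $\delta$ assigns numbers $\delta^{i}(Q)\geq 0$, for $i\in\{0,+,-\}$, to each cell. For $x\in F_{0}$ and $\gamma\in\Gamma$ define
\[\operatorname{gain}_{\delta}(x)=\sum_{n\geq 0}\sum_{i}\delta^{i}(Q_{n}(x)),\qquad \operatorname{cost}_{\delta}(\gamma)=\sum_{Q\text{ crossed by }\gamma}\ \sum_{i}\delta^{i}(Q^{i})|Q|.\]

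\begin{lemma}\label{duality}
Let $G$ be open with $\nu(G)\leq\varepsilon$ for every balanced $\nu$. Then there is a system of weights with gain at least $1$ on $G\cap F_{0}$ and cost at most $6\varepsilon$ on $\Gamma$.
\end{lemma}

\begin{proof}
Let $H_{1},H_{2},\ldots$ be the maximal cells contained in $G$. They cover $G\cap F_{0}$. It suffices to find, for each $N$, weights of cost at most $6\varepsilon$ with
\begin{equation}\label{covering}
\sum_{Q\supset H_{j}}\sum_{i}\delta^{i}(Q)\geq 1\qquad\mbox{for }j\leq N.
\end{equation}
Indeed, we may truncate the weights at $1$ and pass to a pointwise limit as $N\to\infty$. Each sum in \eqref{covering} is finite, and the bound on the cost survives by Fatou's lemma.

Minimizing $\sup_{\gamma}\operatorname{cost}_{\delta}(\gamma)$ subject to \eqref{covering} is a finite linear program, since only ancestors of $H_{1},\ldots,H_{N}$ need carry weights. In $\int\operatorname{cost}_{\delta}\dd\pi$ the coefficient of $\delta^{i}(Q)$ is $\mu_{\pi}(Q^{i})$. By linear programming duality, the minimum equals $\sum_{j\leq N}a_{j}$ for some $a_{j}\geq 0$ and some probability measure $\pi$ on $\Gamma$ satisfying
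\begin{equation}\label{dual}
\sum_{j\leq N:\,H_{j}\subset Q}a_{j}\leq\mu_{\pi}(Q^{i})\qquad\mbox{for all }Q\mbox{ and }i.
\end{equation}
We must show $\sum a_{j}\leq 6\varepsilon$.

Let $M_{j}$ be the union of the two middle children of $H_{j}$. Let $\lambda_{j}$ be the probability measure on $M_{j}$ which gives equal mass to its cells of each level. Sample $\gamma$ from $\pi$. For each $H_{j}$ crossed by $\gamma$, with $j\leq N$, resample independently and fairly all bits $(n,C)$ such that $n$ exceeds the level of $H_{j}$ and $C$ meets the open middle third of $I_{H_{j}}$. These components $C$ lie in $I_{H_{j}}$. The intervals of the crossed cells $H_{j}$ do not overlap, so the changes do not interfere. The law $\widetilde{\pi}$ of the new curve satisfies
\[\mu_{\widetilde{\pi}}\geq\frac{1}{3}\sum_{j\leq N}\mu_{\pi}(H_{j})\lambda_{j}.\]

Put $\pi'=(\pi+\widetilde{\pi})/2$ and $\nu=\frac{1}{6}\sum_{j\leq N}a_{j}\lambda_{j}$. By \eqref{dual} with $i=0$, we have $\nu\leq\mu_{\pi'}$. Suppose $Q$ is a proper descendant of some $H_{j}$ with $j\leq N$, and $\nu(Q)>0$. Then $Q$ and $Q^{\pm}$ lie in $M_{j}$, so $\nu(Q)=\nu(Q^{\pm})\leq\mu_{\pi'}(Q^{\pm})$. For all other cells of positive $\nu$ measure, \eqref{dual} gives $\nu(Q)\leq\mu_{\pi}(Q^{\pm})/6\leq\mu_{\pi'}(Q^{\pm})$. Hence $\nu$ is balanced and $\sum a_{j}=6\nu(G)\leq 6\varepsilon$.
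\end{proof}

\subsection{Holes}

\begin{lemma}\label{holes}
Suppose $\operatorname{cost}_{\delta}(\gamma)<\infty$ for all $\gamma\in\Gamma$. Then $\{x\in F_{0}:\operatorname{gain}_{\delta}(x)=\infty\}$ lies in the union of a $\sigma$-porous set and a Borel purely unrectifiable set.
\end{lemma}

\begin{proof}
Let $E^{i}$ be the Borel set of $x\in F_{0}$ with $\sum_{n}\delta^{i}(Q_{n}(x))=\infty$. For $i=0$, the integral of this sum along $\gamma$ is at most $\operatorname{cost}_{\delta}(\gamma)$. So $E^{0}$ is purely unrectifiable. The sets $E^{+}$ and $E^{-}$ are symmetric, and we treat $E^{+}$.

For a cell $Q$ with top height $c$, let
\[r(Q)=\sum\{\delta^{+}(R)|R|: R\supset Q\mbox{ is a cell with top height }c\}\]
and $\rho(Q)=\min(r(Q),|Q|)$. The \emph{zone} $Z(Q)$ is the set of points of $Q$ with height in $(c-\rho(Q),c)$. The \emph{hole} $W(Q)$ is the set of points of $Q^{+}$ with height in the same interval. We split $E^{+}$ into three Borel sets.

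\emph{Case 1: points lying in $W(Q)$ for infinitely many $Q$.} Fix $\gamma\in\Gamma$. For each height $c$, let $s_{c}$ be the sum of $\delta^{+}(R^{+})|R|$ over the cells $R$ crossed by $\gamma$ with top height $c$. Then $\sum_{c}s_{c}<\infty$.

Suppose $\gamma(t)\in W(Q)$, where $Q$ has top height $c$. Then $\gamma$ crosses $R^{+}$ for each $R$ in the definition of $r(Q)$. Hence $r(Q)\leq s_{c}$ and $t\in(c-s_{c},c)$. For fixed $t$, each $c$ accounts for only finitely many $Q$. By the Borel--Cantelli lemma, the points of this case form a purely unrectifiable set.

\emph{Case 2: the remaining points which lie in only finitely many zones.} Fix $\gamma\in\Gamma$ and $n_{0}$. Let $T$ be a compact set of heights $t$ such that $\gamma(t)\in F_{0}$ and $\gamma(t)$ lies in no zone of a cell of level at least $n_{0}$. Let $\mathcal{C}$ be the family of cells $Q$ of level at least $n_{0}$ which are crossed by $\gamma$ and have $I_{Q}\cap T\neq\varnothing$. We claim
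\begin{equation}\label{marc}
\sum_{Q\in\mathcal{C}}\delta^{+}(Q)|Q|\leq 2.
\end{equation}
This bounds the integral of $\sum_{n\geq n_{0}}\delta^{+}(Q_{n}(\gamma(t)))$ over $T$. So $\gamma(t)\notin E^{+}$ for almost every $t\in T$. By inner regularity, the points of this case then form a purely unrectifiable set.

To prove \eqref{marc}, let $c$ be the top height of a member of $\mathcal{C}$, and let $b(c)=\max(T\cap[0,c])<c$. The members of $\mathcal{C}$ with top height $c$ form a finite chain. The smallest, $Q_{c}$, contains $\gamma(b(c))$, and this point is not in $Z(Q_{c})$. Since $c-b(c)<|Q_{c}|$, we obtain $r(Q_{c})\leq c-b(c)$. So the chain contributes at most $c-b(c)$ to \eqref{marc}.

Now fix $b$, and list the heights $c$ with $b(c)=b$ as $c_{1}>c_{2}>\cdots$. They are right endpoints of triadic intervals containing $b$. If $c_{j+1}$ comes from an interval of length $3^{-n}$, then $c_{j}-c_{j+1}\geq 3^{-n}>c_{j+1}-b$. Hence $\sum_{j}(c_{j}-b)\leq 2(c_{1}-b)$. The intervals $(b,c_{1}]$ miss $T$, so they are disjoint for different $b\in T$. This proves \eqref{marc}.

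\emph{Case 3: points lying in infinitely many zones and only finitely many holes.} Let $P_{k}$ consist of those which lie in no hole of a cell of level at least $k$. Suppose $x=[t,z]\in P_{k}\cap Z(Q)$, where $Q$ has level at least $k$ and top height $c$. Then $c<1$, since otherwise $Z(Q)=W(Q)$. Let $m$ be the order of $c$, and obtain $z'$ from $z$ by changing the $m$th digit. The point $y=[c-\rho(Q)/2,z']$ satisfies
\[d(x,y)\leq 2\rho(Q)\leq 2|Q|,\qquad B(y,\rho(Q)/2)\subset W(Q)\subset F\setminus P_{k}.\]
Such cells $Q$ occur at arbitrarily high levels. Hence $P_{k}$ is porous with constant $1/4$.
\end{proof}

\begin{proposition}\label{propdecomp}
Suppose $E$ is analytic and $\nu(E)=0$ for every balanced $\nu$. Then $E\subset P\cup N$, where $P$ is $\sigma$-porous and $N\subset F_{0}$ has zero width.
\end{proposition}

\begin{proof}
Apply Proposition \ref{propcover} and Lemma \ref{duality} with $\varepsilon=2^{-k}$, and add the resulting weights over $k\geq 1$. The sum has cost at most $6$ and has infinite gain on $E\cap F_{0}$. Now use Lemma \ref{holes} and Corollary \ref{corwidth}, including $F\setminus F_{0}$ in $P$.
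\end{proof}

\section{Construction of Non-Differentiable Functions}\label{secconstr}

\subsection{Sets of Zero Width}

We follow the general scheme of making the derivative oscillate on shrinking open sets, as in \cite{ACP10, Bat15, MP19}. Width controls only monotone curves, and this suffices to halve a slope. We therefore halve repeatedly.

\begin{lemma}\label{halve}
Let $G$ be open and $e\colon F\to\bbR$ be $L$-Lipschitz. There is an $L$-Lipschitz function $\widetilde{e}$ with $|\widetilde{e}-e|\leq 2Lw(G)$ and $\Lip(\widetilde{e},x)\leq L/2$ for $x\in G$.
\end{lemma}

\begin{proof}
Let $\omega=1/2$ on $G$ and $\omega=1$ elsewhere. Let $d_{\omega}(x,y)$ be the infimum of $\int_{\beta}\omega\dd s$ over rectifiable paths $\beta$ from $x$ to $y$. For such a path, parameterized by arc length, the area formula gives
\[\int_{\beta}\omega\dd s\geq\int_{I}\ \sum_{s:\,h(\beta(s))=t}\omega(\beta(s))\dd t.\]
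For $t$ in the range of $h\circ\beta$, the inner sum is at least $1$ unless $t$ is attained only once, at a point of $G$. In that case it equals $1/2$. By Lemma \ref{once}, such $t$ have measure at most $w(G)$. So $\int_{\beta}\omega\dd s$ is at least the length of the range of $h\circ\beta$ minus $w(G)/2$.

Let this range be $[a,b]$. Cut $\beta$ at times when the heights $a$ and $b$ are attained. The lengths of the ranges of the three pieces add up to at least $2(b-a)-|h(x)-h(y)|$. Applying the previous estimate to each piece and using \eqref{range} gives $d_{\omega}\geq d-2w(G)$.

Define $\widetilde{e}(x)=\inf_{y}(e(y)+Ld_{\omega}(x,y))$. Then $e-2Lw(G)\leq\widetilde{e}\leq e$, and $\widetilde{e}$ is $L$-Lipschitz for $d_{\omega}$. Finally, $d_{\omega}\leq d$ everywhere and $d_{\omega}\leq d/2$ locally in $G$.
\end{proof}

\begin{lemma}\label{local}
Let $N$ have zero width and $N\subset U$, where $U\neq F$ is open. Let $\eta>0$, and let $e$ be Lipschitz with $\Lip(e,\cdot)\leq L$ on $U$. There are a Lipschitz function $\widetilde{e}$ and an open set $\widetilde{U}$, with $N\subset\widetilde{U}\subset U$, such that
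\begin{enumerate}
\item $|\widetilde{e}-e|\leq\eta\dist(\cdot,F\setminus U)^{2}$,
\item $\Lip(\widetilde{e},\cdot)\leq L+\eta$ on $U$, and $\Lip(\widetilde{e},\cdot)=\Lip(e,\cdot)$ outside $U$,
\item $\Lip(\widetilde{e},\cdot)\leq L/2+\eta$ on $\widetilde{U}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a locally finite Lipschitz partition of unity $(\varphi_{j})_{j\geq 1}$ on $U$, with $\supp\varphi_{j}\subset B_{j}=B(x_{j},r_{j})$ and $B(x_{j},2r_{j})\subset U$. Then $e|_{B_{j}}$ is $L$-Lipschitz. Extend it to an $L$-Lipschitz function on $F$ and apply Lemma \ref{halve} with an open $G_{j}\supset N$. If $w(G_{j})$ is small enough, the resulting function $e_{j}$ satisfies
\[|e_{j}-e|\leq\eta\min\left(r_{j}^{2},\frac{2^{-j}}{1+\Lip(\varphi_{j})}\right)\qquad\mbox{on }B_{j}.\]
Let $\widetilde{e}=\sum_{j}\varphi_{j}e_{j}$ on $U$ and $\widetilde{e}=e$ elsewhere. Then (1) holds, and it implies the second part of (2). For $x,y\in U$,
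\[\widetilde{e}(y)-\widetilde{e}(x)=\sum_{j}\varphi_{j}(y)(e_{j}(y)-e_{j}(x))+\sum_{j}(\varphi_{j}(y)-\varphi_{j}(x))(e_{j}(x)-e(x)).\]
If $y$ is near $x$, only indices with $x\in\supp\varphi_{j}$ contribute. Hence
\[\Lip(\widetilde{e},x)\leq\sum_{j}\varphi_{j}(x)\Lip(e_{j},x)+\eta.\]
This gives (2), so $\widetilde{e}$ is Lipschitz. It also gives (3) for the open set $\widetilde{U}=U\setminus\bigcup_{j}(\supp\varphi_{j}\setminus G_{j})$.
\end{proof}

\begin{proposition}\label{propwidth}
If $N\subset F_{0}$ has zero width, there is a Lipschitz $f\colon F\to\bbR$ with $\osc(f,x)\geq 1/2$ for all $x\in N$.
\end{proposition}

\begin{proof}
We construct $4$-Lipschitz functions $f_{k}$ and decreasing open sets $U_{k}\supset N$ such that $U_{k}$ contains no point with height in $3^{-k}\bbZ$ and
\[\Lip(f_{k}-(-1)^{k}h,\cdot)\leq\tfrac{1}{2}\mbox{ on }U_{k},\qquad |f_{k+1}-f_{k}|\leq 2^{-k}\dist(\cdot,F\setminus U_{k})^{2}.\]
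Start with $f_{0}=h$ and $U_{0}=\{0<h<1\}$. Given $f_{k}$, the function $e=f_{k}-(-1)^{k+1}h$ has $\Lip(e,\cdot)\leq 5/2$ on $U_{k}$. Apply Lemma \ref{local} three times in succession with $\eta=2^{-k}/20$. On the successive open sets the bound falls to $1.3$, $0.7$ and $0.4$. Throughout $U_{k}$ it stays below $3$. Add $(-1)^{k+1}h$ to the result to obtain $f_{k+1}$. Remove the heights in $3^{-k-1}\bbZ$ from the last open set to obtain $U_{k+1}$.

The limit $f$ of the $f_{k}$ is Lipschitz, and $|f-f_{k}|\leq 2\dist(\cdot,F\setminus U_{k})^{2}$. Let $x\in N$ and $r_{k}=\dist(x,F\setminus U_{k})$, so $0<r_{k}\leq 3^{-k}$. Let $y_{k}$ lie vertically above $x$ at distance $r_{k}/2$. The segment from $x$ to $y_{k}$ lies in $U_{k}$, so
\[\left|\frac{f(y_{k})-f(x)}{h(y_{k})-h(x)}-(-1)^{k}\right|\leq\frac{1}{2}+O(r_{k}).\]
Every real number is at distance at least $1$ from one of $\pm 1$. Hence $\osc(f,x)\geq 1/2$.
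\end{proof}

\subsection{Adding a $\sigma$-Porous Set}

Placing bumps in the holes of a porous set is a standard device; see \cite{BS13, LPT13}. We choose their signs so that they cannot cancel a given function.

\begin{lemma}\label{bumps}
Let $P$ be porous with constant $\rho$ and let $f\colon F\to\bbR$ be Lipschitz. There is a $1$-Lipschitz function $g$ with $\osc(f+tg,x)\geq t\rho/32$ for all $x\in P$ and $t>0$.
\end{lemma}

\begin{proof}
Let $\mathcal{W}$ be the family of maximal cells disjoint from $\overline{P}$. For $H\in\mathcal{W}$, fix a vertical segment crossing $H$, with endpoints $p_{0},p_{2}$ and midpoint $p_{1}$. Put $\Delta_{H}u=2u(p_{1})-u(p_{0})-u(p_{2})$. On $H$ let $g=\pm\dist(h,\partial I_{H})$, with the plus sign exactly when $\Delta_{H}f\geq 0$. Let $g=0$ elsewhere.

On each $H$ the function $g$ is $1$-Lipschitz. For $x\in H$, the open ball $B(x,|g(x)|)$ lies in $H$ and misses its faces. Such balls are disjoint for different $H$. Since $F$ is geodesic, $g$ is $1$-Lipschitz on $F$. Moreover $|\Delta_{H}(f+tg-ah)|\geq t|H|$ for every $a\in\bbR$.

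Let $x\in P$, and suppose $B(y,\rho r)\cap P=\varnothing$ with $r=d(x,y)$ small. A cell $Q\ni y$ with $2|Q|<\rho r\leq 6|Q|$ misses $\overline{P}$, so it lies in some $H\in\mathcal{W}$. Then $0<\dist(x,H)\leq r$ and $H\subset\overline{B}(x,8|H|/\rho)$. Letting $r\to 0$ gives infinitely many such $H$, so their sizes tend to zero. Comparing each $p_{i}$ with $x$ now yields $t\leq 4(8/\rho)\Lip(f+tg-ah,x)$.
\end{proof}

\begin{proposition}\label{propconstr}
If $P$ is $\sigma$-porous and $N\subset F_{0}$ has zero width, then some Lipschitz $f\colon F\to\bbR$ is differentiable at no point of $P\cup N$.
\end{proposition}

\begin{proof}
Write $P=\bigcup_{i\geq 1}P_{i}$, where $P_{i}$ is porous with constant $\rho_{i}$. Choose $t_{i}>0$ with $\sum_{i}t_{i}<1/4$ and $\sum_{j>i}t_{j}<t_{i}\rho_{i}/64$. Let $f_{0}$ be the function given by Proposition \ref{propwidth}. Put $f_{i}=f_{i-1}+t_{i}g_{i}$, where $g_{i}$ comes from Lemma \ref{bumps} for $P_{i}$ and $f_{i-1}$. The limit $f$ is Lipschitz. It satisfies $\osc(f,\cdot)\geq 1/4$ on $N$ and $\osc(f,\cdot)\geq t_{i}\rho_{i}/64$ on $P_{i}$.
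\end{proof}

\section{Conclusion of the Proofs}\label{secconcl}

\begin{theorem}[Restatement of Theorem \ref{thmmain}, with a fourth condition]\label{thmfour}
For analytic $E\subset F$, the following are equivalent.
\begin{enumerate}
\item Some Lipschitz function $f\colon F\to\bbR$ is differentiable at no point of $E$.
\item $E$ is the union of a $\sigma$-porous set and a purely unrectifiable set.
\item $\mu(E)=0$ for every doubling differentiability measure $\mu$.
\item $\nu(E)=0$ for every balanced measure $\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (1) implies (2) by Corollary \ref{cornecessary}, and it implies (3) by definition. Condition (2) implies (4) by Proposition \ref{propnull}. Condition (3) implies (4) by Proposition \ref{propdoubling}. Finally, (4) implies (1) by Propositions \ref{propdecomp} and \ref{propconstr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdim}]
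A UDS lies in a Borel set $E$ of the same Hausdorff dimension, and $E$ is again a UDS. By Theorem \ref{thmfour}, some balanced measure is positive on $E$. Proposition \ref{propdoubling} and the mass distribution principle give $\mathcal{H}^{s}(E)>0$ for some $s>1$.

For the second statement we use the measures of \cite{EPS24}. Let $0<a<1/2$, and let $\pi$ be the law of the vertical line $t\mapsto[t,z]$ whose digits $z_{n}$ are independent and equal $1$ with probability $a$. Then $(a\mu_{\pi},\pi)\in\cA_{1}$. By the strong law of large numbers and Egorov's theorem, there is a compact $Z\subset K$ of positive probability on which the frequency of ones converges uniformly to $a$. The compact set $\{[t,z]:t\in I,\ z\in Z\}$ has positive $\mu_{\pi}$ measure, so it is a UDS. It is covered by $3^{n}e^{n(H(a)+o(1))}$ cells of level $n$, where $H(a)=-a\log a-(1-a)\log(1-a)$. Its upper Minkowski dimension is therefore at most $1+H(a)/\log 3$, which tends to $1$ as $a\to 0$.
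\end{proof}

\begin{proof}[Proof of Corollary \ref{corstable}]
The union of the sets of non-differentiability of the given maps is Borel. By Corollary \ref{cornecessary}, it satisfies Theorem \ref{thmmain}(2). It is therefore not a UDS, and so it contains no UDS. This proves the first statement, and the second follows by applying it to real-valued functions.

An analytic UDS has positive measure for some differentiability measure. It contains a compact set of positive measure, which is a UDS.
\end{proof}

\end{document}
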